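\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\large\bf What is the coefficient in the localization law
$\sigma(\omega)\propto -i\omega$ \\ for a closed wire?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed needle-shaped granules have been proposed for observation of the
Berezinskii law $\sigma(\omega)\propto -i\omega$. We find the coefficient of
this law exactly for any ratio of the needle length to the localization
length, and bound the frequency correction. At fixed electron number and zero
temperature the coefficient is shown to be metallic at any disorder. With
depolarization included in the random phase approximation, we give a length
that guarantees an effect of order unity.
\end{abstract}

An Anderson insulator responds to a slow electric field as a dielectric: its
conductivity obeys the law $\sigma(\omega)\propto -i\omega$, found by
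Berezinskii \cite{1} in one dimension. Suslov argued that the law holds in any
finite closed system \cite{2}, and proposed to look for it in granules smaller
than the inelastic length $L_{in}$ \cite{3}. He estimated the permittivity of a
granule of size $L$ as $\epsilon_1\sim\min(\xi,L)^2/a_0^2$, where $\xi$ is the
localization length and $a_0$ the atomic spacing. He concluded that needles
are the best shape, because their depolarization factor is small.

A classical metallic granule also has $\sigma\propto -i\omega$, since no direct
current can pass through it. Evidence of localization must therefore come from
the coefficient, i.e. from the polarizability $\alpha$. This quantity is known
in two limits. An infinite wire has polarizability $4\zeta(3)e^2\nu\xi^2$ per
unit length, where $\nu$ is the density of states per unit length \cite{4}.
Thick infinite wires were treated in \cite{5}, and Feigel'man, Ivanov and
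Cuevas obtained the analogous numbers in two and three dimensions numerically
\cite{6}. Small metallic samples have been studied since \cite{7,8}. Their
quantum correction has been calculated to first order in the inverse
conductance \cite{9,10,11,12} and in a two-loop expansion \cite{13}, and has
been measured \cite{14}. We know of no formula connecting the two limits.

We show that the mean polarizability of a closed wire of any length is
$$
\alpha=e^2\nu\xi^3\,Z(\lambda),\qquad \lambda=L/\xi, \eqno(1)
$$
$$
Z(\lambda)=4\zeta(3)\lambda-17\zeta(4)-12\zeta(3)+4\pi^2e^{-\lambda/4}
+\pi\int_0^\infty\! dk\,
\frac{\lambda\Lambda_k+2-2\Theta(k)}{\Lambda_k^2\cosh^2\pi k}\,
e^{-\lambda\Lambda_k}. \eqno(2)
$$
Here $\Lambda_k=k^2+1/4$,
$\Theta(k)={\rm Re}\,[\psi(1+2ik)-\psi(1/2+ik)]$, and $\psi$ is the digamma
function. The needle then has $\sigma=-i\omega\alpha/{\cal V}$ and
$\epsilon_1=\epsilon_0+4\pi\alpha/{\cal V}$, where ${\cal V}$ is its volume and
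$\epsilon_0$ the background permittivity. Items 1--4 derive (2), and items
5--8 concern its observation.

\vspace*{2mm}

1. We use Berezinskii's model of a weakly disordered single-channel wire, with
noninteracting spinless electrons and $\hbar=1$. The right- and left-moving
amplitudes satisfy
$$
-iv\varphi_+'+V\varphi_-=E\varphi_+,\qquad
iv\varphi_-'+V^*\varphi_+=E\varphi_-,\qquad 0<x<L. \eqno(3)
$$
The backscattering amplitude is a complex Gaussian white noise, with
$\langle V(x)V^*(y)\rangle=(v^2/\xi)\,\delta(x-y)$ and $\langle VV\rangle=0$.
The wire is closed: $\varphi_+=\varphi_-$ at $x=0$, and
$\varphi_+=e^{i\theta}\varphi_-$ at $x=L$. The phase $\theta$ contains $2k_FL$
and forward scattering, and is uniformly distributed. All results up to item 7
are exact in this model, except for the marked extension to thick wires.

A potential $U(x)$ added to (3) is removed by
$\varphi_\pm\to e^{\mp i\chi}\varphi_\pm$, with $\chi=v^{-1}\int_0^xU$. This
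multiplies $V$ by $e^{2i\chi}$ and shifts $\theta$ by $2\chi(L)$, which does
not change their distribution. Hence the joint distribution of the levels $E_n$
and of the moduli of the matrix elements $x_{jn}$ is independent of $U$. (This
is the standard statistical symmetry of pinning problems \cite{15}.) Taking
$U={\rm const}$, we see that the spectrum is statistically uniform. We can thus
define the level average $\overline Q$ by
$$
\Big\langle\sum_n\delta(E-E_n)\,Q_n\Big\rangle=\overline Q/\Delta,\qquad
\Delta=1/\nu L .
$$

Let the occupations be $f_n=f(E_n)$, where $f$ is the Fermi function at any
temperature, and let them have no time to change during a period of the field.
The polarizability at complex frequency $z=\omega+i\gamma$ is
$$
\alpha(z)=e^2\sum_{j\ne n}|x_{jn}|^2\,
\frac{(f_n-f_j)\,\omega_{jn}}{\omega_{jn}^2-z^2},\qquad
\omega_{jn}=E_j-E_n. \eqno(4)
$$
Since $\int[f(E)-f(E+\omega_{jn})]\,dE=\omega_{jn}$, averaging gives
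$$
\langle\alpha(z)\rangle=\frac{e^2}{\Delta}\;
\overline{\sum_{j(\ne n)}|x_{jn}|^2\,
\frac{\omega_{jn}^2}{\omega_{jn}^2-z^2}}\,. \eqno(5)
$$
At $z=0$ the sum follows from completeness:
$$
\alpha=e^2\nu L\;\overline{(x^2)_{nn}-x_{nn}^2}\,. \eqno(6)
$$
This is the finite-size form of a relation used in \cite{6,11}.

If instead the occupations relax and follow the field, the term
$e^2\sum_n(-f_n')(x_{nn}-L/2)^2$ is added. The mean density is uniform (item
2), so the total is then the metallic value
$$
\alpha_0=e^2\nu L^3/12 .
$$
The effect to be observed is the deviation from unity of
$M(\lambda)=\alpha/\alpha_0=12Z(\lambda)/\lambda^3$.

\vspace*{2mm}

2. The average in (6) can be written as a matrix element of Liouville quantum
mechanics. This representation is due to Kolokolov \cite{16}, and we derive it
along the lines of Rifkind and Vir\'ag \cite{17}. Put
$\varphi_\pm=\exp[(Y\pm i\vartheta)/2]$ with $Y(0)=\vartheta(0)=0$. Then
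$Y'+i\vartheta'=(2i/v)(E-Ve^{-i\vartheta})$, or in the It\^o form
$$
dY=dx/\xi+\sqrt{2/\xi}\;dW_1,\qquad
d\vartheta=2E\,dx/v+\sqrt{2/\xi}\;dW_2, \eqno(7)
$$
where $W_{1,2}$ are independent Wiener processes. Thus $\xi$ is the length of
typical exponential change of $|\varphi|^2$, as in \cite{6}.

The levels are fixed by $\vartheta(L,E_n)=\theta+2\pi n$. The Wronskian
identity for (3) gives
$$
\frac{\partial\vartheta(L)}{\partial E}=\frac2v\,A\,e^{-Y(L)},\qquad
A=\int_0^Le^{Y(x)}dx .
$$
Averaging over $\theta$, we have for any functional $Q$ of the normalized
density $e^{Y}/A$
$$
\Big\langle\sum_n\delta(E-E_n)\,Q_n\Big\rangle=
\frac1{\pi v}\,\big\langle A\,e^{-Y(L)}\,Q\big\rangle. \eqno(8)
$$
By (7), $\langle e^{Y(x)-Y(L)}\rangle=1$. Hence $\nu=1/\pi v$, and the
level-averaged density is $1/L$.

In items 2--4 we now measure lengths in units of $\xi$. The variance in (6)
equals $A^{-2}\iint_{x<y}(y-x)^2e^{Y(x)+Y(y)}dx\,dy$. Removing the drift of $Y$
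produces the weight $\exp\{[Y(\lambda)-Y(0)]/2-\lambda/4\}$, so
$$
Z(\lambda)=e^{-\lambda/4}\iint_{0<x<y<\lambda}\!dx\,dy\,(y-x)^2
\Big\langle A^{-1}e^{Y(x)+Y(y)-[Y(0)+Y(\lambda)]/2}\Big\rangle_0 ,
$$
where $\langle\ldots\rangle_0$ refers to the driftless process. Write
$A^{-1}=\int dc\,e^c\exp(-e^cA)$ and absorb $c$ into $Y$. The initial point
$Y(0)$ is then integrated over the whole axis. With $s=e^Y$ and
$H=-\partial_Y^2+1/4+s$, the Feynman--Kac formula gives
$$
Z(\lambda)=\iint_{0<x<y<\lambda}\!dx\,dy\,(y-x)^2\!\int\! dY\,
s^{-1/2}\,e^{-xH}\,s\,e^{-(y-x)H}\,s\,e^{-(\lambda-y)H}\,s^{-1/2}. \eqno(9)
$$
All kernels are positive, so the integrations may be done in any order.

\vspace*{2mm}

3. Direct expansion of (9) in eigenfunctions of $H$ leads to a triple spectral
integral. It can be avoided by a duality, which is the main step of the
solution. For $p>0$ the Laplace transform of (9) is
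$$
\hat Z(p)=2\int dY\,s^{-1/2}\,R\,s\,R^3\,s\,R\,s^{-1/2},\qquad R=(H+p)^{-1}.
$$
Introduce the Bessel operator
$$
{\cal B}=s^{-1}\big[\kappa^2-(s\partial_s)^2\big],\qquad \kappa=\sqrt{p+1/4},
$$
which is self-adjoint with the measure $ds$. Then $H+p=s(1+{\cal B})$, so
$R=(1+{\cal B})^{-1}s^{-1}$ and
$$
\hat Z(p)=2\int_0^\infty\! ds\;s^{-3/2}\,(1+{\cal B})^{-2}\,s^{-1}
(1+{\cal B})^{-1}\,s^{-1}(1+{\cal B})^{-2}\,s^{-3/2}. \eqno(10)
$$

The Hankel transform with the kernel $J_{2\kappa}(2\sqrt{st})$ is unitary and
is its own inverse. It turns ${\cal B}$ into multiplication by $t$. Being
symmetric in $s$ and $t$, it also turns multiplication by $s$ into ${\cal B}$.
Finally,
$$
\int_0^\infty J_{2\kappa}(2\sqrt{st})\,s^{-3/2}ds=
\frac{\Gamma(\kappa-1/2)}{\Gamma(\kappa+3/2)}\,t^{1/2}=\frac{t^{1/2}}{p}.
$$
Thus all five resolvents in (10) become multiplications, and only the two
factors $s^{-1}$ become integral operators.\footnote{The function $s^{-3/2}$ is
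not square integrable and $s^{-1}$ is unbounded. To justify the step, cut the
first off at $s<\delta$ and replace the second by $(s+\delta')^{-1}$. The
transform of the cut-off function is bounded by ${\rm const}\cdot t^{1/2}$ and
converges pointwise, so after division by $(1+t)^2$ it converges in $L^2$ as
$\delta\to0$. Then let $\delta'\to0$. This limit is monotone on both sides of
the transform, because the resolvents of ${\cal B}$ have positive kernels.}
We obtain $\hat Z=F(p)/p^2$ with $F=2\int_0^\infty w^2dt/(1+t)$ and
$w={\cal B}^{-1}[t^{1/2}(1+t)^{-2}]$. In the variable $\tau=\ln t$,
$$
F(p)=2\int_{-\infty}^{\infty}\frac{w^2\,d\tau}{1+e^{-\tau}},\qquad
(\kappa^2-\partial_\tau^2)\,w=\frac{e^{3\tau/2}}{(1+e^\tau)^2}, \eqno(11)
$$
where $w$ decays at both infinities. The Liouville potential has disappeared.

Put $S=1/\cosh(\tau/2)$. The source in (11) equals
$(1/2-\partial_\tau)S/2$. Hence $w=g/2-g'$, where $g$ is the even function
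$$
g=\frac12(\kappa^2-\partial_\tau^2)^{-1}S=
\frac12\int_{-\infty}^\infty\frac{e^{ik\tau}\,dk}{C_k\,(p+\Lambda_k)},
\qquad C_k=\cosh\pi k .
$$
Use $2/(1+e^{-\tau})=1+\tanh(\tau/2)$, drop the odd terms, and integrate
$gg'\tanh(\tau/2)$ by parts. This gives
$$
F(p)=\int_{-\infty}^\infty d\tau\,
\Big[g'^2+\tfrac14g^2+\tfrac14S^2g^2\Big]. \eqno(12)
$$

\vspace*{2mm}

4. Since $\hat Z=F/p^2$, the function $F$ is the Laplace transform of $Z''$,
and $Z(0)=Z'(0)=0$. Substitute the Fourier integral for $g$ into (12), use
$\int S^2e^{iq\tau}d\tau=4\pi q/\sinh\pi q$, and invert the Laplace transform:
$$
Z''(\lambda)=\frac{\pi\lambda}2\int_{-\infty}^\infty
\frac{\Lambda_ke^{-\lambda\Lambda_k}}{C_k^2}\,dk+J,\qquad
J=\frac\pi4\iint\frac{(k+q)\,dk\,dq}{C_kC_q\sinh\pi(k+q)}\,
\frac{e^{-\lambda\Lambda_k}-e^{-\lambda\Lambda_q}}{q^2-k^2}. \eqno(13)
$$

The integrand of $J$ is analytic near the real axes. Shift the contours to
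$0<{\rm Im}\,k<{\rm Im}\,q\ll1$ and treat the two exponentials separately. For
small ${\rm Im}\,k>0$ define
$$
I(k)=\int_{-\infty}^\infty\frac{dq}{(q-k)\,C_q\sinh\pi(k+q)}
=\frac1{C_k}\int_{-\infty}^\infty
\frac{\coth\pi(k+q)-\tanh\pi q}{q-k}\,dq .
$$
Close the contour downwards. The poles $q=-k-in$ and $q=-i(n+1/2)$, $n\ge0$,
give
$$
C_kI(k)=2\sum_{n\ge0}\Big[\frac1{n-2ik}-\frac1{n+1/2-ik}\Big]
=2\big[\psi(\tfrac12-ik)-\psi(-2ik)\big].
$$
In the term with $e^{-\lambda\Lambda_q}$, the integral over $k$ is $I(q)$. In
the term with $e^{-\lambda\Lambda_k}$, the contour for $q$ passes above the pole
$q=k$, so the integral over $q$ is $I(k)-2\pi i/(C_k\sinh2\pi k)$. Therefore
$$
J=\frac\pi4\int_{{\rm Im}\,k=+0}\frac{e^{-\lambda\Lambda_k}dk}{C_k^2}
\Big[4\psi(\tfrac12-ik)-4\psi(1-2ik)+\frac{2i}k-\frac{2\pi i}{\sinh2\pi k}\Big].
\eqno(14)
$$
The bracket has the pole $i/k$, whose half-residue contributes
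$(\pi^2/4)e^{-\lambda/4}$ to $J$. On the real axis only the even part of the
bracket, $-4\Theta(k)$, survives. Hence
$$
Z''(\lambda)=\frac{\pi^2}4e^{-\lambda/4}+\pi\int_0^\infty
\frac{\lambda\Lambda_k-2\Theta(k)}{C_k^2}\,e^{-\lambda\Lambda_k}\,dk. \eqno(15)
$$

Now integrate twice:
$$
Z(\lambda)=F(0)\,\lambda+F'(0)+
\int_\lambda^\infty(\lambda'-\lambda)\,Z''(\lambda')\,d\lambda' .
$$
By (15), the last term is the sum of the two decaying terms of (2). To find the
constants, expand $w=w_0-pw_1+\ldots$ in (11), so that
$(1/4-\partial_\tau^2)w_1=w_0$. Differentiation verifies that
$$
w_0=t^{-1/2}\ln(1+t),\qquad
w_1=t^{-1/2}\big[-{\rm Li}_2(-t)+\ln(1+t)+t\ln(1+1/t)\big].
$$
Put $y=1/(1+t)$ and use Landen's identity
$-{\rm Li}_2(-t)={\rm Li}_2(1-y)+\frac12\ln^2y$. Then
$$
F(0)=2\int_0^1\frac{\ln^2y}{1-y}\,dy=4\zeta(3),
$$
$$
\begin{aligned}
-F'(0)&=4\int_0^1\frac{-\ln y}{1-y}
\Big[{\rm Li}_2(1-y)+\tfrac12\ln^2y-\ln y-\frac{1-y}y\ln(1-y)\Big]dy\\
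&=4\big[\tfrac12\zeta(2)^2+3\zeta(4)+2\zeta(3)+\zeta(3)\big]
=17\zeta(4)+12\zeta(3).
\end{aligned}\eqno(16)
$$
This completes the derivation of (2).

\vspace*{2mm}

5. Consider the form of the crossover. At large $p$,
$$
g=\frac S{2p}-\frac{S^3}{4p^2}+\frac{3S^5-2S^3}{4p^3}-\ldots,\qquad
F=\frac1{2p^2}-\frac2{5p^3}+\frac1{3p^4}-\ldots
$$
Together with (2) this gives
$$
M=1-\frac\lambda5+\frac{\lambda^2}{30}-\ldots\quad(\lambda\to0),\qquad
Z=4\zeta(3)(\lambda-\lambda_0)+O(\lambda^{1/2}e^{-\lambda/4})
\quad(\lambda\to\infty), \eqno(17)
$$
where $\lambda_0=3+17\zeta(4)/4\zeta(3)\approx6.83$. The term $-\lambda/5$
agrees with the first-order formula of \cite{11} for an unscreened field. The
slope $4\zeta(3)$ agrees with \cite{4,6}. The approach to the bulk value is
slow: a needle of length $68\,\xi$ is still 10\% below it.

The last fraction in (13) equals
$\lambda\int_0^1\exp\{-\lambda[r\Lambda_k+(1-r)\Lambda_q]\}\,dr$. So
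$Z''/\lambda$ is a superposition of decaying exponentials with positive
weights. The same is then true of
$$
M(\lambda)=12\int_0^1r(1-r)\,\frac{Z''(r\lambda)}{r\lambda}\,dr .
$$
It follows that $M$ decreases, while the permittivity, which is proportional to
$Z/\lambda$, increases with length. Jensen's inequality and (17) give, for all
$\lambda>0$,
$$
e^{-\lambda/5}\le M(\lambda)<\min\big\{1,\ 48\zeta(3)/\lambda^2\big\}.
\eqno(18)
$$

A spread of lengths is easily included. If a wire is cut at random into strands
of mean length $\bar L$, as in the model of \cite{18}, its polarizability per
unit length is exactly $e^2\nu\xi^2F(\xi/\bar L)$.

The extension to thick diffusive wires uses a published result. Their smooth
eigenfunction envelopes have the same statistics as in one dimension at equal
$L/\xi$, with $\xi=\beta\pi\nu D$ \cite{19}. Here $D$ is the diffusion
constant, $\nu$ refers to one spin direction, and $\beta=1$ or 2 in the presence
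or absence of time-reversal symmetry. Equation (6) involves only the envelopes,
and it holds whenever the statistics are independent of energy near the Fermi
level. Thus (1) and (2) apply, with a factor 2 for spin. A magnetic field
${\cal H}$ that fully breaks time reversal doubles $\xi$, so
$$
\alpha({\cal H})/\alpha(0)=M(\lambda/2)/M(\lambda),\qquad
\lambda=L/\xi({\cal H}=0). \eqno(19)
$$
This ratio lies between 1 and 4. It connects the weak-localization value
$1+\lambda/10$ with the value 4 of the infinite wire \cite{5}, and it is
measured on one and the same sample.

\vspace*{2mm}

6. We now bound the deviation from the law at finite frequency. For this we
need an estimate of Minami's type \cite{20}, which follows here from the phase
equation (cf. \cite{21}). Let ${\cal N}$ be the number of levels in
$[E,E+\Omega]$, and put
$$
y(x)=[\vartheta(x,E+\Omega)-\vartheta(x,E)]/2\pi\ge0 .
$$
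This process has drift $\nu\Omega$, and its noise amplitude is proportional to
$\sin\pi y$. At fixed disorder, ${\cal N}$ takes the two integer values adjacent
to $y(L)$, and its average over $\theta$ is $y(L)$. The average of
${\cal N}({\cal N}-1)$ over $\theta$ is therefore $h(y(L))$, where
$h(y)=2\sum_{j\ge1}\max(y-j,0)$.

The noise vanishes at the kinks of $h$, so there is no It\^o term, and
$$
d\langle h\rangle/dx=\nu\Omega\,\langle h'\rangle
\le2\nu\Omega\,\langle y\rangle=2(\nu\Omega)^2x .
$$
Hence $\langle{\cal N}({\cal N}-1)\rangle\le(\Omega/\Delta)^2$. A level in
$[E,E+\Omega]$ whose upper neighbor is closer than $\Omega$ produces a pair in
$[E,E+2\Omega]$. The fraction of such levels is thus at most $2\Omega/\Delta$,
and the same holds for the lower neighbor. So the distance $d_n$ to the nearest
level is less than $\Omega$ with probability at most $4\Omega/\Delta$. It
follows that
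$$
\overline{|z|^2/(d_n^2+|z|^2)}\le2\pi|z|/\Delta .
$$

In (5) we have $\sum_{j(\ne n)}|x_{jn}|^2\le L^2/4$ and
$|\omega_{jn}^2-z^2|\ge(\gamma/|z|)(\omega_{jn}^2+|z|^2)$. Therefore
$$
\Big|\frac{\langle\alpha(\omega+i\gamma)\rangle}{\alpha}-1\Big|\le
\frac{6\pi}{M(\lambda)}\,\frac{\omega^2+\gamma^2}{\gamma\Delta}. \eqno(20)
$$
For levels of width $\gamma$, the Berezinskii law with the coefficient (1) is
thus guaranteed in the range $\gamma\ll\omega\ll(M\gamma\Delta)^{1/2}$. This
range is sufficient; we do not claim that it is the widest possible.

\vspace*{2mm}

7. The statistical ensemble matters. Equation (1) assumes Fermi occupations.
These describe granules that exchange electrons slowly with the matrix. By the
usual equivalence of ensembles, which we do not rederive, they also describe
isolated granules at $T\gg\Delta$. Now take $T=0$ and fill the levels $n\le N$,
with $N$ independent of the disorder. Call the static polarizability
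$\alpha_N$. We show that at any $L/\xi$
$$
\langle\alpha_N\rangle=\alpha_0 . \eqno(21)
$$
In metallic grains the corresponding cancellation is known to first order in
the inverse conductance \cite{10,12}.

Apply the potential $U=-e{\cal E}(x-L/2)$. It has $\chi(L)=0$, so the
transformation of item 1 preserves the numbering of levels. A prime now denotes
$d/d{\cal E}$. Perturbation theory gives $E_n'=-e(x_{nn}-L/2)$ and
$E_n''=-(\alpha_n-\alpha_{n-1})$. Fix an energy $\mu$ and consider the finite
sum
$$
G({\cal E})=\sum_nE_n'\,\big({\bf 1}_{n\le N}-{\bf 1}_{E_n<\mu}\big).
$$
We have $|E_n'|\le|e|L/2$, and the number of terms has a finite mean because
$\vartheta(L,\mu)$ is Gaussian. So $\langle G\rangle$ is finite, and by the
symmetry it does not depend on ${\cal E}$.

When a level crosses $\mu$ in either direction, $G$ jumps by $+|E_n'|$. Between
crossings $G'=\alpha^{(\mu)}-\alpha_N$, where $\alpha^{(\mu)}$ is the
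polarizability with the levels below $\mu$ filled. Integrate over a finite
interval of ${\cal E}$ and average. Each of the three contributions has a
definite sign, so the operations may be interchanged:
$$
\langle\alpha_N\rangle=\langle\alpha^{(\mu)}\rangle+
\Big\langle\sum_n\delta(E_n-\mu)\,E_n'^2\Big\rangle .
$$
The first term is (6), and the second is
$e^2\nu L\,\overline{(x_{nn}-L/2)^2}$. Their sum is $e^2\nu L$ times the mean of
$(x-L/2)^2$ over the uniform density, which proves (21).

Thus the estimate $\epsilon_1\sim\xi^2/a_0^2$ fails for the mean static
response of strictly isolated long needles at $T=0$: that response contains no
trace of localization. Heuristically, the excess over (1) comes from rare
samples in which the last filled level is resonant with a distant empty one.
For $L\gg\xi$ the full value (21) should then require exponentially small
$\omega$ and $T$. We have not solved the intermediate case of fixed $N$ and
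$0<T\lesssim\Delta$.

\vspace*{2mm}

8. It remains to include the depolarizing field. Here we use the random phase
approximation and take (3) to describe the self-consistent disorder. Let $\Pi$
be the static polarization operator of a given sample, so that
$e^2\langle(x,\Pi x)\rangle=\alpha$, with $x$ now measured from the center of
the needle. Let ${\cal C}$ be the inverse of the Coulomb kernel on the needle.
The screened polarizability is
$$
\alpha_s=\min_\Phi\big[e^2(\Phi,\Pi\Phi)+(x-\Phi,\,{\cal C}(x-\Phi))\big].
\eqno(22)
$$
Indeed, the minimum condition $e^2\Pi\Phi={\cal C}(x-\Phi)$ is the
self-consistency equation for the total potential $\Phi$. Both sides equal the
induced charge, and the minimal value is its dipole moment.

Take the trial function $\Phi=cx$, average over disorder, and minimize over
$c$. No decoupling of averages is needed, and we get
$$
\langle\alpha_s\rangle\le\big(\alpha^{-1}+\alpha_c^{-1}\big)^{-1}, \eqno(23)
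$$
where $\alpha_c=(x,{\cal C}x)$ is the polarizability of an ideal conductor of
the same shape. The right side has the form of the ellipsoid formula used in
\cite{3}. That formula presupposes a local permittivity, but (23) shows that it
survives as an upper bound when the response is nonlocal.

For a cylinder of radius $b$, to logarithmic accuracy,
${\cal C}=\epsilon_0/[2\ln(L/b)]$. Then $\alpha_c=\alpha_0/u$, where
$$
u=2e^2\nu\ln(L/b)/\epsilon_0
$$
and $\nu$ now includes spin. A classical metallic needle has $\Pi=\nu$ and
polarizability $\alpha_{met}=\alpha_0/(1+u)$. So (23) gives
$$
1-\frac{\langle\alpha_s\rangle}{\alpha_{met}}\ge
\frac{1-M(\lambda)}{1+uM(\lambda)}. \eqno(24)
$$

Two conclusions follow. First, depolarization is negligible only if $uM\ll1$,
and a large aspect ratio does not ensure this. While $L\lesssim\xi$, the
decrease of the depolarization factor with $L$ is cancelled by the growth
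$\epsilon_1\propto L^2$. Second, (18) and (24) show that localization removes at
least half of the metallic response whenever
$$
L\ge\xi\,\big[48\zeta(3)(2+u)\big]^{1/2}\approx7.6\,\xi\,\sqrt{2+u}. \eqno(25)
$$
The needle must also stay shorter than $L_{in}$, so small $u$ is desirable. A
metallic needle 5~nm in diameter has $u\sim10^4/\epsilon_0$ by order of
magnitude. One can reach $u\lesssim1$ with few-channel wires, or with a matrix
such as SrTiO$_3$, which has $\epsilon_0\sim10^4$ at helium temperatures. For
$u\le1$, a length of $14\,\xi$ is sufficient.

\vspace*{2mm}

In conclusion, the order-of-magnitude estimate for a closed needle is replaced
by the exact formula (2), valid from the metallic to the localized regime, with
the frequency correction bounded by (20). Equation (21) identifies a regime in
which the mean response shows no localization, and (25) gives a length at which
a large effect survives screening. Interactions beyond the random phase
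approximation and granules of higher dimensionality remain outside this
solution.

\end{document}
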